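# Near-optimal stochastic complexity of game stationarity in nonconvex–concave minimax optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many stochastic gradients are needed to find an $\varepsilon$-game-stationary point of a nonconvex–concave minimax problem under mean-square smoothness. The best known bounds were $O(\varepsilon^{-9/2})$ and $\Omega(\varepsilon^{-3})$. When the sample functions are smooth and concave in the maximization variable, we prove the upper bound $O(\varepsilon^{-3}\log^2(1/\varepsilon))$, which is optimal up to the logarithm. When only their mean is concave, we prove $O(\varepsilon^{-4})$. The proof adapts the smoothed Lyapunov function of Yuan's fractional ADMM so that it absorbs the estimation error. A delayed regularizer then controls the motion of the dual iterates at every dyadic time scale.

## 1. Problem and results

Consider
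$$\min_{x\in X}\max_{y\in Y} f(x,y).$$
Here $X$ is closed and convex, and $Y$ is compact and convex with diameter at most $D>0$. Both lie in Euclidean spaces, and we can project onto them. The function $f$ is $C^1$ near $W=X\times Y$ and concave in $y$. Put $\Phi(x)=\max_{y\in Y}f(x,y)$. We are given $x^\circ\in X$ with $\Phi(x^\circ)-\inf_X\Phi\le\Delta$.

We can draw independent samples $\xi$ and evaluate an oracle $g(w,\xi)=(g_x,g_y)$ at two points per sample. The standard mean-square smoothness assumption is that, for all $w,w'\in W$,
$$\mathbb E g(w,\xi)=\nabla f(w),\quad \mathbb E\|g(w,\xi)-\nabla f(w)\|^2\le\sigma^2,\quad \mathbb E\|g(w,\xi)-g(w',\xi)\|^2\le L^2\|w-w'\|^2. \tag{S}$$

Our sharpest result also assumes that, for all $x\in X$ and $y,y'\in Y$,
$$\mathbb E\|g_y(x,y,\xi)-g_y(x,y',\xi)\|^2\le L\,\langle\nabla_yf(x,y)-\nabla_yf(x,y'),\,y'-y\rangle. \tag{C}$$
By cocoercivity, (C) holds whenever each $g_y(x,\cdot,\xi)$ is the gradient of a concave $L$-smooth function on the ambient space. In particular, it holds for Lagrangians and other sample losses that are affine in $y$.

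Write $F=(\nabla_xf,-\nabla_yf)$, let $\mathcal N_W$ be the normal cone of $W$, and set
$$\operatorname{Res}(w)=\operatorname{dist}\big(0,F(w)+\mathcal N_W(w)\big).$$
As in [2], a random point $w\in W$ is **$\varepsilon$-game-stationary** if $\mathbb E\operatorname{Res}(w)^2\le\varepsilon^2$.

### Previous results

With exact gradients, the exponent is $5/2$. Upper bounds appear in [4, 5], and Pan, Zheng and Li [6] proved matching upper and lower bounds for deterministic methods.

Under (S), the best upper bound is $O(\varepsilon^{-9/2})$, due to Zhang, Zhang, Xu and Dai [2]. It improved an $\widetilde O(\varepsilon^{-13/2})$ bound of Zhang and Xu (see [2, Table 1]). To my knowledge, no better bound was known under (S) and (C) together.

The best lower bound I know comes from minimization. Arjevani et al. [3] show that, for $\varepsilon\le c\sqrt{L\Delta}$, every randomized algorithm needs
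$$\Omega\big(L\Delta\sigma\,\varepsilon^{-3}+\sigma^2\varepsilon^{-2}\big) \tag{1}$$
oracle calls to reach $\mathbb E\|\nabla f_0(x)\|\le\varepsilon$ on some high-dimensional $f_0$ with gap at most $\Delta$ and an oracle satisfying (S). Take $f(x,y)=f_0(x)$ and $g_y=0$. Then (C) holds, so (1) applies to our problem under (S) and (C).

Stationarity of the Moreau envelope of $\Phi$ is a different criterion. Under (S), it requires $\Omega(\varepsilon^{-6})$ calls for zero-respecting algorithms [7].

### New results

**Theorem 1.** Let $\Lambda=LD+\sigma$ and $0<\varepsilon\le\Lambda$. The algorithm of Section 4 returns an $\varepsilon$-game-stationary point within the following numbers of oracle calls and projections. The implied constants are absolute.

**(a)** Under (S) and (C):
$$O\!\left(\Big(\frac{L\Delta\Lambda}{\varepsilon^3}+\frac{\Lambda^2}{\varepsilon^2}\Big)\log^2\frac{2\Lambda}{\varepsilon}\right).$$

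**(b)** Under (S) alone:
$$O\!\left(\frac{L\Delta\Lambda^2}{\varepsilon^4}+\frac{\Lambda^3}{\varepsilon^3}\right).$$

Thus the optimal exponent under (S) and (C) is exactly $3$. When $\sigma\ge LD$, part (a) matches (1) in all parameters, up to the logarithm.

Part (b) improves the exponent $9/2$ to $4$ under the assumptions of [2]. I do not determine the optimal exponent without (C); it lies in $[3,4]$.

Section 6 applies part (a) to optimization with expectation constraints.

### The idea and its sources

Yuan's FADMM [1] replaces a nonsmooth term $h(Ax)$ by Nesterov's smoothing $h_\mu$ [8] and uses a primal step size proportional to $\mu$. Its Lyapunov function evaluates $h_\mu$ at an *auxiliary variable* in place of $Ax$. The multiplier is then an exact gradient of $h_\mu$, while the auxiliary variable need only be $O(\varepsilon)$-close to $Ax$.

We let the auxiliary variable be a statistical estimate. For example, let $f=f_0(x)+\langle y,q(x)\rangle$ and let $h$ be the support function of $Y$. We measure progress through $f_0(x)+h_\mu(\hat q)$, where $\hat q$ estimates $q(x)$. For general $f$, the error $e$ in the dual gradient becomes a linear term inside the smoothed maximum.

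An analysis that treats $e$ as an error pays $\|e\|^2/\mu$ at every step. With $\mu\asymp\varepsilon$, it therefore needs $\|e\|\lesssim\varepsilon^{3/2}$. We pay only for the *increments* of $e$, so $\|e\|\lesssim\varepsilon$ suffices.

We must also estimate the primal gradient while $y$ travels a long distance. For this we add a small linear term built from past dual iterates at dyadic lags. It changes the residual by only $O(\varepsilon)$. It makes the Lyapunov function control the quadratic variation of the dual path at every dyadic scale, which is what a binary-tree estimator needs.

Several other ingredients are known:

- Proximal steps with dual regularization appear in [4, 5].
- Our inner solver is a preconditioned, projected SARAH [9, 10]. Its estimate is carried between calls, as in SREDA [11].
- Nested and tree-structured estimators appear in [12, 13].
- Ruszczyński [14] evaluates an outer function at a tracking variable in an asymptotic analysis.

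## 2. Preliminaries

Translate so that $0\in Y$. Replace $f(w)$ by $(L/\Lambda^2)f(\Lambda w/L)$, and rescale $W$ and the oracle accordingly. This divides $\operatorname{Res}$ by $\Lambda$, replaces $\Delta$ by $L\Delta/\Lambda^2$, and preserves (C). Until the end of Section 5 we may therefore assume
$$L=1,\qquad \sigma\le1,\qquad \|y\|\le1\ \text{ on }Y.$$
By (S) and Jensen's inequality, $\nabla f$ is $1$-Lipschitz on $W$.

Fix an integer $J\ge1$ and set
$$\kappa=2^J,\quad \mu=\frac1\kappa,\quad \lambda=\frac{\mu}{4J},\quad \alpha=2^{-10},\quad 
\ell=\begin{cases}16\kappa&\text{in case (a)},\\16\kappa^2&\text{in case (b)},\end{cases}\quad \eta=\frac\alpha\ell .$$

Let $M(x,y)=(x,\mu y)$ and $H(x,y)=(2x,\mu y)$. We use the mutually dual norms
$$\|w\|_\mu^2=\|x\|^2+\mu\|y\|^2,\qquad \|v\|_*^2=\|v^x\|^2+\kappa\|v^y\|^2.$$
Since $W$ is a product, the Euclidean projection $\Pi_W$ is nonexpansive in $\|\cdot\|_\mu$, and $M$ maps each cone $\mathcal N_W(w)$ onto itself.

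Put $G=(g_x,-g_y)$, $T=F+H$ and $T_\xi=G(\cdot,\xi)+H$.

**Lemma 2.** For $w,w'\in W$, let $\Gamma=\langle T(w')-T(w),w'-w\rangle$. Then
$$\Gamma\ge\|w'-w\|_\mu^2,\qquad \mathbb E\|T_\xi(w')-T_\xi(w)\|_*^2\le\ell\,\Gamma.$$

*Proof.* By smoothness in $x$ and concavity in $y$,
$$U:=f(x',y)-f(w)-\langle\nabla_xf(w),x'-x\rangle\ge-\tfrac12\|x'-x\|^2,$$
$$V:=f(w)+\langle\nabla_yf(w),y'-y\rangle-f(x,y')\ge0.$$
Define $U',V'$ by exchanging $w$ and $w'$. The function values cancel in the sum, leaving
$$U+U'+V+V'=\langle F(w')-F(w),w'-w\rangle.$$
Hence
$$\Gamma\ge\|w'-w\|_\mu^2+V+V'. \tag{2}$$

This proves the first claim. It also gives $\|w'-w\|^2\le\kappa\Gamma$ and $\|H(w'-w)\|_*^2\le4\Gamma$. In case (b), (S) yields $\mathbb E\|G(w',\xi)-G(w,\xi)\|_*^2\le\kappa^2\Gamma$. The second claim follows because $2\kappa^2+8\le\ell$.

In case (a), let $\bar y=(y+y')/2$. Concavity, applied twice, gives
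$$f(x,y')\le f(x,y)+\langle\nabla_yf(x,y)+\nabla_yf(x,\bar y),\,\bar y-y\rangle.$$
Therefore, by (C),
$$V\ge\langle\nabla_yf(x,y)-\nabla_yf(x,\bar y),\bar y-y\rangle\ge\mathbb E\|g_y(x,y,\xi)-g_y(x,\bar y,\xi)\|^2.$$
Symmetrically, $V'\ge\mathbb E\|g_y(x',y',\xi)-g_y(x',\bar y,\xi)\|^2$.

Pass from $w$ to $w'$ through $(x,\bar y)$ and $(x',\bar y)$, and use (S) on the middle segment. By (2),
$$\mathbb E\|g_y(w',\xi)-g_y(w,\xi)\|^2\le3\big(V+\|x'-x\|^2+V'\big)\le3\Gamma.$$
Also $\mathbb E\|g_x(w',\xi)-g_x(w,\xi)\|^2\le\kappa\Gamma$. So $\mathbb E\|G(w',\xi)-G(w,\xi)\|_*^2\le4\kappa\Gamma$, and the claim follows because $8\kappa+8\le\ell$. ∎

This is the only place where (C) is used.

Define the smoothed value function and the subproblem residual by
$$Q(z,\theta)=\min_{x\in X}\max_{y\in Y}\Big\{f(x,y)+\|x-z\|^2-\frac\mu2\|y\|^2-\langle\theta,y\rangle\Big\},$$
$$r(w,v,c)=\min_{\nu\in\mathcal N_W(w)}\|v+Hw+c+\nu\|_*.$$
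For fixed $w$, the residual $r$ is a $1$-Lipschitz function of $v+c$ in the norm $\|\cdot\|_*$.

The expression in braces is $1$-strongly convex in $x$ and $\mu$-strongly concave in $y$. It has a unique saddle point $w^*(z,\theta)=(x^*,y^*)$, characterized by
$$0\in T(w^*)+(-2z,\theta)+\mathcal N_W(w^*).$$

**Lemma 3.** Let $w^*=w^*(z,\theta)$. For all $z',\theta'$ and all $w\in W$:

1. $Q(z',\theta')\le Q(z,\theta)+\|x^*-z'\|^2-\|x^*-z\|^2-\langle\theta'-\theta,y^*\rangle+\frac\kappa2\|\theta'-\theta\|^2$.
2. $|Q(z,\theta')-Q(z,\theta)|\le\|\theta'-\theta\|$.
3. $Q(z,\theta)\ge\inf\Phi+\|x^*-z\|^2-\mu/2-\|\theta\|$, and $Q(x^\circ,0)\le\Phi(x^\circ)$.
4. $\|w-w^*\|_\mu\le r\big(w,F(w),(-2z,\theta)\big)$.

*Proof.* At $x=x^*$, the expression defining $Q(z,\theta)$ is at most $Q(z,\theta)-\frac\mu2\|y-y^*\|^2$. Use $x^*$ as a candidate in $Q(z',\theta')$ and maximize the resulting quadratic in $y$. This gives (1).

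Items (2) and (3) follow from $\|y\|\le1$ and the definition of $Q$.

For (4), take any $u\in T(w)+(-2z,\theta)+\mathcal N_W(w)$. Lemma 2 and monotonicity of $\mathcal N_W$ give $\langle u,w-w^*\rangle\ge\|w-w^*\|_\mu^2$. Hence $\|u\|_*\ge\|w-w^*\|_\mu$. ∎

## 3. The inner solver

The procedure $\operatorname{Solve}(w,v,c)$ starts from $(w^0,v^0)=(w,v)$, where $w\in W$. It performs $n=7/\eta$ steps, each with a fresh sample $\xi^t$:
$$w^{t+1}=\Pi_W\big(w^t-\eta M^{-1}(v^t+Hw^t+c)\big),\qquad v^{t+1}=v^t+G(w^{t+1},\xi^t)-G(w^t,\xi^t).$$
It returns $(w^+,v^+)=(w^n,v^n)$. In case (a), the primal step size is of order $\mu$ and the dual step size is constant.

The next lemma makes no assumption on the initial error $v-F(w)$.

**Lemma 4.** Let $s=\|w^1-w^0\|_\mu/\eta$, and let $\zeta=(v^+-F(w^+))-(v-F(w))$ be the change in the error. Then $s\le r(w,v,c)$. Conditionally on the input,
$$\mathbb E\zeta=0,\qquad \mathbb E\|\zeta\|_*^2\le\alpha s^2,\qquad \mathbb E\,r(w^+,v^+,c)^2\le\alpha s^2.$$

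*Proof.* Write
$$u^t=v^t+Hw^t+c,\quad \delta^t=w^{t+1}-w^t,\quad s_t=\|\delta^t\|_\mu/\eta,\quad \rho_t=r(w^t,v^t,c),$$
and $\Gamma_t=\langle T(w^{t+1})-T(w^t),\delta^t\rangle$.

For every $\nu\in\mathcal N_W(w^t)$ we have $w^t=\Pi_W(w^t+\eta M^{-1}\nu)$. Nonexpansiveness of $\Pi_W$ therefore gives $s_t\le\rho_t$.

The optimality condition of the projection gives $-u^t-M\delta^t/\eta\in\mathcal N_W(w^{t+1})$. Hence
$$\rho_{t+1}\le\|u^{t+1}-u^t-M\delta^t/\eta\|_*.$$
Now $u^{t+1}-u^t=T_{\xi^t}(w^{t+1})-T_{\xi^t}(w^t)$, and $\delta^t$ is determined before $\xi^t$ is drawn. Let $\mathbb E_t$ average over $\xi^t$. By Lemma 2 and $\ell\le1/\eta$,
$$\mathbb E_t\rho_{t+1}^2\le s_t^2-\frac{2\Gamma_t}\eta+\ell\Gamma_t\le s_t^2-\frac{\Gamma_t}{\eta}\le(1-\eta)s_t^2.$$

Since $s_{t+1}\le\rho_{t+1}$, we obtain
$$\mathbb E\rho_n^2\le e^{-7}s^2\le\alpha s^2,\qquad \sum_t\mathbb E\Gamma_t\le\eta s^2.$$
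Finally, $\zeta$ is the sum of the martingale differences $u^{t+1}-u^t-\mathbb E_t[u^{t+1}-u^t]$. Thus $\mathbb E\zeta=0$ and $\mathbb E\|\zeta\|_*^2\le\ell\sum_t\mathbb E\Gamma_t\le\alpha s^2$. ∎

## 4. The algorithm

A *large batch at $w$* is the average of $G(w,\xi)$ over $\kappa^2$ fresh samples. Its error $\omega$ is centered and satisfies $\mathbb E\|\omega\|^2\le\mu^2$ and $\mathbb E\|\omega\|_*^2\le\mu$. Set
$$N=\kappa\lceil\kappa\Delta+1\rceil,\qquad I=1+\Big\lceil\log_2\frac{\Delta+1}{\eta^2\mu}\Big\rceil,\qquad c_{-1}=(-2x^\circ,0).$$

**Warm start.** Begin at $w=(x^\circ,0)$. Repeat $I$ times: take a large batch $v$ at $w$, and replace $w$ by the point returned by $\operatorname{Solve}(w,v,c_{-1})$. Call the final point $w_0$.

**Main loop.** For $k=0,\dots,N-1$, with $w_k=(x_k,y_k)$, do the following.

1. *Refresh the estimate.* If $\kappa\mid k$, let $v_k$ be a large batch at $w_k$; we call such a $k$ a *reset*. Otherwise let $m=m(k)$ be the largest power of two dividing $k$. Draw $b_m=m/(\alpha\lambda)$ fresh samples and set
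$$v_k^x=v_{k-m}^x+\frac1{b_m}\sum_{i=1}^{b_m}\big(g_x(w_k,\xi_i)-g_x(w_{k-m},\xi_i)\big),\qquad v_k^y=\hat v_k^y.$$

2. *Form the delayed regularizer.* Set
$$a_{k,j}=y_{2^j\lfloor k/2^j\rfloor}\quad(0\le j<J),\qquad \theta_k=\lambda\sum_{j=0}^{J-1}a_{k,j},\qquad c_k=(-2x_k,\theta_k).$$

3. *Solve.* Set $(w_{k+1},\hat v_{k+1})=\operatorname{Solve}(w_k,v_k,c_k)$.

**Output** $w_k$, with $k$ drawn uniformly from $\{0,\dots,N-1\}$.

Note that $\|\theta_k\|\le\mu/4$ for all $k$.

## 5. Proof of Theorem 1

All second moments below are finite, by (S), Lemma 4 and induction.

### 5.1 The warm start

Let $\bar r(w)=r(w,F(w),c_{-1})$. We claim that
$$\mathbb E\,\bar r(w_0)^2\le9\mu. \tag{3}$$

In one round, with batch error $\omega$, we have
$$\bar r(w^+)\le r(w^+,v^+,c_{-1})+\|\omega\|_*+\|\zeta\|_*.$$
Lemma 4 gives $\mathbb E\bar r(w^+)^2\le3\mu+6\alpha\,\mathbb Es^2$. Since $s\le\bar r(w)+\|\omega\|_*$, every round after the first satisfies
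$$\mathbb E\bar r(w^+)^2\le\tfrac12\mathbb E\bar r(w)^2+4\mu.$$

For the first round, let $w^*=w^*(x^\circ,0)$. Lemma 3(3) gives
$$\|(x^\circ,0)-w^*\|_\mu^2\le\Delta+\tfrac32\mu\le\Delta+1.$$
The map $w\mapsto\Pi_W(w-\eta M^{-1}(T(w)+c_{-1}))$ fixes $w^*$. By Lemma 2 and Jensen's inequality, it is nonexpansive in $\|\cdot\|_\mu$. So $s\le2\sqrt{\Delta+1}/\eta+\|\omega\|_*$, and the first round ends with $\mathbb E\bar r^2\le(\Delta+1)/\eta^2+4\mu$.

After $I$ rounds, $\mathbb E\bar r^2\le2^{1-I}(\Delta+1)/\eta^2+8\mu\le9\mu$. This proves (3).

### 5.2 Notation

For the analysis, put $x_{-1}=x^\circ$, $y_i=0$ for $i<0$, and $\hat v_0=F(w_0)$. Then $a_{-1,j}=0$ and $\theta_{-1}=0$, consistently with the definition of $c_{-1}$.

Define the errors and residuals
$$(d_k,e_k)=v_k-F(w_k),\qquad(\hat d_k,\hat e_k)=\hat v_k-F(w_k),$$
$$r_k=r(w_k,v_k,c_k),\qquad\hat r_k=r(w_k,\hat v_k,c_{k-1}).$$
Let $\mathbb E_k$ condition on everything before step 3 of iteration $k$. Lemma 4 says that
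$$(\hat d_{k+1},\hat e_{k+1})=(d_k,e_k)+\zeta_k,\quad \mathbb E_k\zeta_k=0,\quad \mathbb E_k\|\zeta_k\|_*^2\le\alpha r_k^2,\quad \mathbb E_k\hat r_{k+1}^2\le\alpha r_k^2. \tag{4}$$

Let $\delta_{k,j}=a_{k,j}-a_{k-1,j}$. If $2^j\mid k$, then $a_{k,j}=y_k$ and $\delta_{k,j}=y_k-y_{k-2^j}$. Otherwise $\delta_{k,j}=0$. By Cauchy–Schwarz and $\kappa\lambda J=1/4$,
$$\kappa\|\theta_k-\theta_{k-1}\|^2\le\frac\lambda4\sum_j\|\delta_{k,j}\|^2. \tag{5}$$
We measure the movement at time $k$ by
$$S_k=\|x_k-x_{k-1}\|^2+\lambda\sum_j\|\delta_{k,j}\|^2.$$

For a sequence $Z_k$, write $\Sigma[Z_k]=\sum_{k=0}^{N-1}\mathbb EZ_k$. Put
$$\mathsf S=\Sigma[S_k],\qquad\mathsf R=\Sigma[r_k^2],\qquad\tau=N\mu^2.$$
The choice of $N$ gives $\mu\le\tau$ and $\Delta\le\tau$. By (3) and (4),
$$\Sigma[\hat r_k^2]\le9\tau+\alpha\mathsf R. \tag{6}$$
We will show that $\mathsf S$ and $\mathsf R$ are both $O(\tau)$.

### 5.3 The primal estimation error

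At a reset, put $\omega_k=d_k$ and $m(k)=\kappa$. Otherwise put $\omega_k=d_k-d_{k-m(k)}$. Each $\omega_k$ is centered given the past, so these vectors are orthogonal in $L^2$.

At a reset, $\mathbb E\|\omega_k\|^2\le\mu^2$. At other times, (S) gives
$$\mathbb E\|\omega_k\|^2\le\mathbb E\|w_k-w_{k-m(k)}\|^2/b_{m(k)}.$$

The map $k\mapsto k-m(k)$ clears the lowest nonzero binary digit of $k$. Unrolling it back to the last reset shows that $d_k$ is the sum of those $\omega_i$ with $i\le k<i+m(i)$. Therefore
$$\Sigma[\|d_k\|^2]=\sum_{i<N}m(i)\,\mathbb E\|\omega_i\|^2\le\tau+\alpha\lambda\sum_{i<N,\ \kappa\nmid i}\mathbb E\|w_i-w_{i-m(i)}\|^2.$$

The dual part $\lambda\|y_i-y_{i-m(i)}\|^2$ is one of the terms of $S_i$.

For the primal part, fix $j<J$. The intervals $(i-2^j,i]$ with $m(i)=2^j$ are disjoint, so Cauchy–Schwarz gives
$$\sum_{i<N,\ m(i)=2^j}\|x_i-x_{i-2^j}\|^2\le2^j\sum_{k=0}^{N-1}\|x_k-x_{k-1}\|^2.$$
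Since $\lambda\sum_{j<J}2^j\le1$, we obtain the first bound below. The second then follows from (4) and $\hat d_0=0$.
$$\Sigma[\|d_k\|^2]\le\tau+\alpha\mathsf S,\qquad \Sigma[\|\hat d_k\|^2]\le\tau+\alpha\mathsf S+\alpha\mathsf R. \tag{7}$$

### 5.4 The dual estimation error

Let $k_0$ be a reset and let $k_0\le k<k_0+\kappa$. Each of $e_k$ and $\hat e_{k+1}$ equals $e_{k_0}$ plus a partial sum of $\zeta^y_{k_0},\dots,\zeta^y_{k_0+\kappa-1}$. These terms are orthogonal in $L^2$, so (4) gives
$$\max\{\mathbb E\|e_k\|^2,\ \mathbb E\|\hat e_{k+1}\|^2\}\le\mu^2+\alpha\mu\sum_{i=k_0}^{k_0+\kappa-1}\mathbb Er_i^2. \tag{8}$$

The difference $e_k-\hat e_k$ vanishes except at the $N\mu$ resets. At a reset, $e_k$ is centered given $\hat e_k$, so their second moments add. Summing (8) yields
$$\Sigma[\|e_k\|^2]\le\tau+\alpha\mathsf R,\qquad\kappa\,\Sigma[\|e_k-\hat e_k\|^2]\le2\tau+\alpha\mathsf R. \tag{9}$$

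Now apply the inequality $t\le\mu/4+\kappa t^2$ to $\|e_k-\hat e_k\|$ at each reset, and to $\|e_{N-1}\|$. By (8) and (9),
$$\Sigma[\|e_k-\hat e_k\|]\le\tfrac94\tau+\alpha\mathsf R,\qquad\mathbb E\|e_{N-1}\|\le\tfrac54\tau+\alpha\mathsf R. \tag{10}$$

### 5.5 Movement controls the residuals

The Lipschitz property of $r$ gives
$$r_k\le\hat r_k+\|v_k-\hat v_k\|_*+\|c_k-c_{k-1}\|_*.$$
By (5), $\|c_k-c_{k-1}\|_*^2\le4S_k$. By (7) and (9),
$$\Sigma[\|v_k-\hat v_k\|_*^2]\le6\tau+4\alpha\mathsf S+3\alpha\mathsf R.$$
Squaring, summing and using (6), we get $\mathsf R\le12\alpha\mathsf R+12(1+\alpha)\mathsf S+45\tau$. Since $\alpha=2^{-10}$,
$$\mathsf R\le13\,\mathsf S+46\,\tau. \tag{11}$$

### 5.6 The Lyapunov function controls the movement

We place the dual error inside the smoothed value function:
$$P_k=Q(x_k,\theta_k+e_k)+\frac\lambda2\sum_j\|a_{k,j}\|^2,$$
$$\hat P_k=Q(x_{k-1},\theta_{k-1}+\hat e_k)+\frac\lambda2\sum_j\|a_{k-1,j}\|^2.$$

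**From $P_k$ to $\hat P_{k+1}$.** Only the second argument of $Q$ changes, by $\zeta_k^y$. The saddle point $w^*(x_k,\theta_k+e_k)$ is determined before the call to Solve. So the linear term in Lemma 3(1) has conditional mean zero, and (4) gives
$$\mathbb E_k\hat P_{k+1}\le P_k+\frac\kappa2\mathbb E_k\|\zeta_k^y\|^2\le P_k+\frac\alpha2r_k^2. \tag{12}$$

**From $\hat P_k$ to $P_k$.** Let $w^*=w^*(x_{k-1},\theta_{k-1}+\hat e_k)$. Lemma 3(4) gives
$$\|w_k-w^*\|_\mu\le r\big(w_k,\hat v_k-(\hat d_k,0),c_{k-1}\big)\le\hat r_k+\|\hat d_k\|. \tag{13}$$
The dual error does not appear on the right, because it is part of the problem that defines $w^*$.

In $P_k$, replace $e_k$ by $\hat e_k$ using Lemma 3(2). Then apply Lemma 3(1) at $(x_{k-1},\theta_{k-1}+\hat e_k)$, together with (5). Whenever $\delta_{k,j}\ne0$ we have $a_{k,j}=y_k$, so
$$\tfrac12\|a_{k,j}\|^2-\tfrac12\|a_{k-1,j}\|^2=\langle\delta_{k,j},y_k\rangle-\tfrac12\|\delta_{k,j}\|^2.$$
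The result is
$$\begin{aligned}
P_k-\hat P_k\le{}&\|e_k-\hat e_k\|-\|x_k-x_{k-1}\|^2+2\langle x_k-x^*,x_k-x_{k-1}\rangle\\
&+\lambda\sum_j\Big(\langle\delta_{k,j},y_k-y^*\rangle-\tfrac12\|\delta_{k,j}\|^2+\tfrac18\|\delta_{k,j}\|^2\Big).
\end{aligned}$$

Young's inequality gives
$$2\langle x_k-x^*,x_k-x_{k-1}\rangle\le\tfrac12\|x_k-x_{k-1}\|^2+2\|x_k-x^*\|^2,$$
$$\langle\delta_{k,j},y_k-y^*\rangle\le\tfrac18\|\delta_{k,j}\|^2+2\|y_k-y^*\|^2.$$
Since $2\lambda J=\mu/2$, the distance terms total at most $2\|w_k-w^*\|_\mu^2$. By (13),
$$P_k\le\hat P_k-\tfrac14S_k+4\hat r_k^2+4\|\hat d_k\|^2+\|e_k-\hat e_k\|. \tag{14}$$

**Telescoping.** We have $\hat P_0=Q(x^\circ,0)$. By Lemma 3(3) and (10),
$$\hat P_0-\mathbb EP_{N-1}\le\Delta+\tfrac34\mu+\mathbb E\|e_{N-1}\|\le\Delta+2\tau+\alpha\mathsf R.$$
Sum (14) over $0\le k\le N-1$ and (12) over $0\le k\le N-2$. Inserting (6), (7) and (10) gives
$$\tfrac14\mathsf S\le\Delta+45\tau+11\alpha\mathsf R+4\alpha\mathsf S.$$
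By (11), the right side is at most $\Delta+46\tau+147\alpha\mathsf S$. Since $147\alpha<0.15$ and $\Delta\le\tau$, we conclude that
$$\mathsf S\le470\,\tau,\qquad\mathsf R=O(\tau). \tag{15}$$

### 5.7 Accuracy and cost

We have $v_k+Hw_k+c_k=F(w_k)+(d_k,\ e_k+\mu y_k+\theta_k)$. Since $\|\cdot\|\le\|\cdot\|_*$,
$$\operatorname{Res}(w_k)\le r_k+\|d_k\|+\|e_k\|+\tfrac54\mu.$$
By (7), (9) and (15), there is an absolute constant $C\ge2$ such that
$$\frac1N\,\Sigma[\operatorname{Res}(w_k)^2]\le C^2\mu^2.$$
Choose $\kappa$ to be the least power of two with $\kappa\ge C\Lambda/\varepsilon$. After undoing the normalization, the output is $\varepsilon$-game-stationary.

It remains to count oracle calls, which also bound the number of projections.

- The calls to Solve in the main loop cost $O(N\ell)$.
- The resets cost $N\kappa$.
- For each $j<J$, exactly $N/2^{j+1}$ indices have $m(k)=2^j$. So the other refreshes cost $NJ/(\alpha\lambda)=O(N\kappa J^2)$.
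- The warm start costs $O(\kappa^2I)=O(\kappa^2(J+\Delta))=O(N\kappa J)$.

The total is $O(N(\ell+\kappa J^2))$. This is $O(N\kappa J^2)$ in case (a) and $O(N\kappa^2)$ in case (b). In the original units,
$$\kappa=O(\Lambda/\varepsilon),\qquad J=O(\log(2\Lambda/\varepsilon)),\qquad N=O(L\Delta/\varepsilon^2+\Lambda/\varepsilon).$$
Theorem 1 follows. ∎

## 6. Application to expectation constraints

Consider $\min_{x\in X}f_0(x)$ subject to $q(x)=0$, where $f_0$ and $q$ are smooth and known only through samples. Assume the following.

- There are unbiased estimators of $\nabla f_0$, $q$ and $\nabla q$ that have bounded variance and are mean-square Lipschitz.
- On $X$, the function $f_0$ is bounded below and $\|\nabla f_0\|,\|q\|,\|\nabla q\|\le K$.
- For some $\gamma>0$ and all $x\in X$,
$$\operatorname{dist}\big(0,\nabla q(x)^\top q(x)+\mathcal N_X(x)\big)\ge\gamma\|q(x)\|.$$

This is the setting of Alacaoglu and Wright [15], who impose the last condition along their iterates and prove the bound $\widetilde O(\varepsilon^{-5})$. See also [16].

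**Corollary 5.** With $O(\varepsilon^{-3}\log^2(1/\varepsilon))$ samples, one can find $(x,y)$ such that
$$\mathbb E\Big[\operatorname{dist}\big(0,\nabla f_0(x)+\nabla q(x)^\top y+\mathcal N_X(x)\big)^2+\|q(x)\|^2\Big]\le\varepsilon^2.$$

*Proof.* Let $f(x,y)=f_0(x)+\langle y,q(x)\rangle$, and let $Y$ be the ball of radius $\rho=3K/\gamma$ about $0$. Then (S) holds with constants independent of $\varepsilon$. Condition (C) holds because $g_y$ does not depend on $y$. The gap $\Delta$ is finite because $\Phi\ge f_0$.

Write $R=\operatorname{Res}(x,y)$. The distance in the statement is at most $R$. By Theorem 1(a), it suffices to show that $\|q(x)\|=O(R)$ at every point of $W$.

There is $t\ge0$ with $\|q(x)-ty\|\le R$, where $t=0$ unless $\|y\|=\rho$. If $t=0$ or $R>K$, then $\|q(x)\|\le R$. Otherwise,
$$\gamma(t\rho-R)\le\gamma\|q(x)\|\le KR+t\operatorname{dist}\big(0,\nabla q(x)^\top y+\mathcal N_X(x)\big)\le KR+2tK.$$
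Hence $t\le(1+\gamma/K)R$, and $\|q(x)\|\le R+t\rho=O(R)$. ∎

By (1) with $q=0$, the exponent $3$ is optimal. A KKT bound with this exponent is reported under separate hypotheses in [17, Lemma 9], and [18] develops a related approach through Fletcher's augmented Lagrangian. For Corollary 5, I claim only the improvement in the setting stated above.
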